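\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Boh}{\mathcal O}
\newcommand{\bm}{\mathbf}
\newcommand{\msf}{\mathsf}
\newcommand{\mcal}{\mathcal}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rhp}[theorem]{RHP}
\theoremstyle{remark}
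\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic singularities and the conjectures of Magnus]{Orthogonal polynomials with logarithmic singularities and the conjectures of Magnus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthogonal polynomials whose weights have finitely many singularities, each one a power of the distance multiplied by a slowly varying factor. For Jacobi-type weights with logarithmic factors, at the endpoints or in the interior, we expand the recurrence coefficients to all orders in $1/\log n$ and compute the first terms. This proves two conjectures of Magnus for all exponents, under a regularity hypothesis that cannot be omitted. The first conjecture had been verified by Conway, Deift and Piorkowski for one family of weights. We also extend the Fisher--Hartwig formula for Toeplitz determinants, constant term included, to positive symbols with regularly varying singularities. The proofs treat the part of each singularity that lies below the scale $1/n$ as a microscopic deformation of a smooth weight.
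\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gaussian quadrature rules are built from the recurrence coefficients of a weight, and the same coefficients are the output of the recursion method when the weight is the density of states of a crystal. In both settings one wants to know what trace a singularity of the weight leaves on them. We answer this question for logarithmic singularities.

Let $w$ be an integrable weight on $[-1,1]$. Its monic orthogonal polynomials (OPs) satisfy
\begin{equation}\label{eq:ttrr}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_n^2P_{n-1}(x),\qquad a_n>0,\quad b_n\in\R.
\end{equation}
If $w>0$ almost everywhere, then $a_n\to1/2$ and $b_n\to0$. An algebraic singularity at an endpoint produces corrections of order $n^{-2}$, and an algebraic singularity or a jump in the interior produces oscillations of order $n^{-1}$. Logarithmic singularities are also common, in quadrature for potential problems and as the van Hove singularities of two-dimensional lattices, but much less is known about them.

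Magnus \cite{Magnus18} made two conjectures on the basis of numerical experiments. The first one, which is also discussed in \cite{CD,DP}, concerns weights that behave like positive multiples of $(1-x)^{\alpha_+}\log\frac1{1-x}$ at $x=1$ and of $(1+x)^{\alpha_-}$ at $x=-1$. It asserts that, for some constants $\msf B$ and $\msf C$,
\begin{equation}\label{eq:magnus}
\begin{aligned}
a_n&=\frac12-\frac{\alpha_+^2+\alpha_-^2-\frac12}{8n^2}+\frac{\msf B}{n^2\log n}+\frac{\msf C+o(1)}{n^2\log^2n},\\
b_n&=\frac{\alpha_-^2-\alpha_+^2}{4n^2}+\frac{2\msf B}{n^2\log n}+\frac{2\msf C+o(1)}{n^2\log^2n}.
\end{aligned}
\end{equation}
The second one predicts that a logarithmic singularity at an interior point $\cos\theta$ makes the coefficients oscillate with frequency $2\theta$ and an amplitude of order $1/(n\log n)$.

The usual tool for such questions is the steepest descent analysis of a Riemann--Hilbert problem (RHP). It calls for an explicit local solution near each singular point, and none is known for a logarithm. We get around this with an idea of Candido, Alves, Chouteau, Santos and Silva \cite{CACSS}. They multiply an exponential weight by a factor $\sigma_n$ that differs from $1$ essentially only within distance $1/n$ of a bulk point. They keep the rescaled factor inside an $n$-dependent model problem, and the first moment of its solution turns out to be the amplitude of a $1/n$ oscillation of the recurrence coefficients.

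Our weight does not depend on $n$, but for each $n$ it can be written as such a deformation. We flatten it within distance $1/n$ of each singular point, in the angular variable, and call the quotient $\sigma_n$. The amplitude produced by the model problem then drifts with $\log n$, as the rescaled shape of the singularity changes. This drift is the source of the logarithms in both conjectures.

\subsection{Statement of results}

We first specify the singularities that we allow on the interval.

\begin{definition}\label{def:log}
Let $\alpha>-1$ and $\kappa\in\R$. A positive function $w$ has a \emph{logarithmic singularity of type $(\alpha,\kappa)$} at $x_0$ if, on each side of $x_0$ where it is defined,
\begin{equation}\label{eq:logsing}
\log w(x_0\pm\ee^{-u})=-\alpha u+\kappa\log u+g^\pm(u),\qquad g^\pm(u)\sim\sum_{k\ge0}\frac{g_k^\pm}{u^k},\quad u\to+\infty,
\end{equation}
and every derivative of $g^\pm$ is bounded for large $u$. The singularity is \emph{symmetric} if $g_k^+=g_k^-$ for all $k$. In that case, and at an endpoint, we write $g_k$ for these numbers.
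\end{definition}

The basic example is
\[
w(x)=A_2(x)\,|x-x_0|^\alpha\Big(A_1(x)\log\frac1{|x-x_0|}+A_0(x)\Big)^\kappa,
\]
with $A_0,A_1,A_2$ smooth and $A_1(x_0),A_2(x_0)>0$. Here $g_1=\kappa A_0(x_0)/A_1(x_0)$. Ordinary Jacobi singularities and jumps have $\kappa=0$.

\begin{assumption}[Weights on the interval]\label{as:w}
The weight $w$ is positive and $C^\infty$ on $(-1,1)$, except at $m\ge0$ distinct points $x_j=\cos\theta_j$, $0<\theta_j<\pi$. It has a logarithmic singularity at each $x_j$ and at $\pm1$.
\end{assumption}

Throughout, $\psi=\Gamma'/\Gamma$, and $\gamma_{\rm E}$ is Euler's constant.

\begin{theorem}[Singularities at the endpoints]\label{thm:edge}
Let Assumption~\ref{as:w} hold with $m=0$. Then
\begin{equation}\label{eq:edge}
a_n=\frac12-\frac{V_+(n)+V_-(n)}{8n^2}+\Boh(n^{-3}),\qquad b_n=\frac{V_-(n)-V_+(n)}{4n^2}+\Boh(n^{-3}),
\end{equation}
where $V_\pm(n)$ has a complete asymptotic expansion in powers of $1/\log n$. Its coefficients depend only on the numbers $\alpha,\kappa,g_k$ attached to the endpoint $\pm1$, and it begins
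\begin{equation}\label{eq:V}
V_\pm(n)=\alpha^2-\frac14-\frac{\alpha\kappa}{\log n}+\frac{\kappa(\kappa+2)+2\alpha\big(g_1-\kappa\log2-2\kappa\psi(\alpha+1)\big)}{4\log^2n}+\Boh\Big(\frac1{\log^3n}\Big).
\end{equation}
\end{theorem}

Taking $\kappa=1$ at $x=1$ and $\kappa=g_1=0$ at $x=-1$ gives the conjecture \eqref{eq:magnus}, with
\[
\msf B=\frac{\alpha_+}8,\qquad \msf C=-\frac3{32}+\frac{\alpha_+}{16}\big(2\psi(\alpha_++1)+\log2-g_1\big),
\]
where $g_1$ now refers to $x=1$. The conjecture has to be read with some regularity hypothesis, since \eqref{eq:magnus} can fail if only the leading behavior of $w$ at the endpoints is prescribed. Remark~\ref{rem:reg} gives an example, and also a weaker hypothesis than \eqref{eq:logsing} that still suffices for \eqref{eq:magnus}.

Conway and Deift \cite{CD} proved \eqref{eq:magnus} for $w(x)=\log\frac{2k}{1-x}$ with $k>1$, and Deift and Piorkowski \cite{DP} treated $k=1$. These weights have $\alpha_+=0$, so that $\msf B=0$ and $\msf C=-3/32$, in agreement with both papers. We know of no other case in which the conjecture has been proved. Analytic modifications of Jacobi weights, without logarithms, were analyzed in \cite{KMVV}.

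For interior points we set $f(\theta)=w(\cos\theta)|\sin\theta|$ and use the truncated conjugate function
\begin{equation}\label{eq:phase}
\phi_j(r)=\frac1{2\pi}\int_{1/r<|t|<\pi}\log f(\theta_j-t)\cot\frac t2\,\dd t.
\end{equation}

\begin{theorem}[Singularities in the bulk]\label{thm:bulk}
Under Assumption~\ref{as:w},
\begin{equation}\label{eq:bulk}
\begin{aligned}
a_n&=\frac12+\frac1{2n}\sum_{j=1}^m\sin\theta_j\,\im\Big(Q_j(n)\,\ee^{\ii(2n-1)\theta_j+\ii\phi_j(2n)}\Big)+\Boh(n^{-2}),\\
b_n&=\frac1n\sum_{j=1}^m\sin\theta_j\,\im\Big(Q_j(n)\,\ee^{2\ii n\theta_j+\ii\phi_j(2n)}\Big)+\Boh(n^{-2}).
\end{aligned}
\end{equation}
Each $Q_j(n)$ has a complete asymptotic expansion in powers of $1/\log n$, whose coefficients depend only on $\theta_j$ and on the numbers $\alpha,\kappa,g_k^\pm$ attached to $x_j$. The constant term is $\Gamma(1+\nu)/\Gamma(\bar\nu)$, where $\nu=\frac\alpha2+\frac{\ii}{2\pi}(g_0^--g_0^+)$.

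If the singularity at $x_j$ is symmetric, then all coefficients are real,
\begin{equation}\label{eq:Qj}
Q_j(n)=\frac\alpha2-\frac\kappa{2\log n}+\frac{g_1-\kappa\log(2\sin\theta_j)-\kappa\psi(\frac{\alpha+1}2)}{2\log^2n}+\Boh\Big(\frac1{\log^3n}\Big),
\end{equation}
and $\phi_j(2n)$ converges, faster than any power of $1/\log n$, to
\begin{equation}\label{eq:phiinf}
\frac{\sin\theta_j}\pi\,\pv\int_{-1}^1\frac{\log\big(w(x)\sqrt{1-x^2}\big)}{(x-x_j)\sqrt{1-x^2}}\,\dd x.
\end{equation}
\end{theorem}

The second conjecture is the symmetric case with $(\alpha,\kappa)=(0,1)$, where the oscillation of $a_n$ has leading amplitude $\sin\theta_j/(4n\log n)$. For instance, the density of states of the square lattice is proportional to the complete elliptic integral $K(\sqrt{1-x^2})$, which behaves like $\log(4/|x|)$ at the origin. For this weight
\[
a_n=\frac12+\frac{(-1)^n}{4n\,(\log(8n)+\gamma_{\rm E})}+\Boh\Big(\frac1{n\log^3n}\Big).
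\]
Without logarithms, \eqref{eq:bulk} is an older conjecture of Magnus \cite{Magnus95}, proved by Vanlessen \cite{Vanlessen} and by Foulqui\'e Moreno, Mart\'inez-Finkelshtein and Sousa \cite{FMS}.

Both theorems come from one result on the unit circle, where the endpoints become bulk points. That result needs only scale-invariant bounds on the weight. Fix once and for all an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$.

\begin{assumption}[Weights on the circle]\label{as:f}
The $2\pi$-periodic weight $f$ is positive and $C^\infty$ away from points $\theta_1,\dots,\theta_N$, whose mutual distances on the circle exceed $4\delta$ for some $\delta\in(0,1)$. There are constants $\varepsilon\in(0,1)$ and $C_0,C_1,\dots$ such that each of the functions
\[
L_j(t)=\chi(t/\delta)\log f(\theta_j+t),\qquad t\in\R\setminus\{0\},
\]
satisfies, for all $t\ne0$, $k\ge1$ and $0<\lambda<1$,
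\begin{equation}\label{eq:bounds}
|t^kL^{(k)}(t)|\le C_k,\qquad|L(t)-L(-t)|\le C_0,\qquad L(\lambda t)-L(t)\le C_0+(1-\varepsilon)\log\frac1\lambda.
\end{equation}
\end{assumption}

Up to a change of constants, it is enough to check \eqref{eq:bounds} for small $t$. Logarithmic singularities satisfy it, because for them $tL'(t)\to\alpha>-1$. So do weights such as $2+\sin\log|t|$, which have no scaling limit. The shape of the $j$-th singularity on the scale $1/r$ is recorded by
\[
\ell_{j,r}=S_rL_j,\qquad\text{where}\qquad S_rL(x)=L\Big(\frac xr\Big)-\frac12\Big(L\Big(\frac1r\Big)+L\Big(-\frac1r\Big)\Big).
\]
The shapes that are fixed by every $S_r$ include those of Fisher--Hartwig type,
\[
\ell_\nu(x)=2\re\nu\,\log|x|+\pi\im\nu\,\operatorname{sign}x,\qquad\re\nu>-\tfrac12.
\]
Let $\Phi_n$ be the monic OPs for $f(\theta)\,\dd\theta/2\pi$ on the unit circle. We call a sequence $\mu(n)$ in a normed space \emph{slow} if it is bounded and $\mu(n+1)-\mu(n)=\Boh(1/n)$.

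\begin{theorem}[Locality on the circle]\label{thm:circle}
There is a functional $\msf Q$, independent of the weight, such that under Assumption~\ref{as:f}
\begin{equation}\label{eq:circle}
\Phi_n(0)=\sum_{j=1}^N\ee^{\ii n\theta_j+\ii\phi_j(n)}\Big(\frac{\msf Q[\ell_{j,n}]}n+\frac{\mu_j(n)}{n^2}\Big)+\Boh(n^{-3}).
\end{equation}
The sequences $\ee^{\ii\phi_j(n)}$, $\msf Q[\ell_{j,n}]$ and $\mu_j(n)$ are slow, and $\msf Q[\ell_\nu]=\Gamma(1+\nu)/\Gamma(\bar\nu)$.
\end{theorem}

For Fisher--Hartwig weights, the leading term of \eqref{eq:circle} is contained in \cite{DIK}. For slowly varying factors, the closest results we know are those of Inoue \cite{Inoue00,Inoue08} on partial autocorrelations. They give the leading order of $\Phi_n(0)$ for one even singularity with $|\nu|<1/2$, under hypotheses on the covariances or on the prediction coefficients.

Our last result concerns the Toeplitz determinants $\msf D_n=\det(\widehat f_{j-k})_{j,k=1}^n$. We write $\widehat L_k$ for the Fourier coefficients of $\log f$, and $G$ for the Barnes function.

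\begin{theorem}[Toeplitz determinants]\label{thm:toeplitz}
Let Assumption~\ref{as:f} hold. Suppose that each singularity is regularly varying, in the sense that $\ell_{j,r}\to\ell_{\nu_j}$ pointwise as $r\to\infty$. Then
\begin{equation}\label{eq:toeplitz}
\log\msf D_n=n\widehat L_0+\sum_{k=1}^nk|\widehat L_k|^2+\sum_{j=1}^N\Big(\log\frac{|G(1+\nu_j)|^2}{G(1+2\re\nu_j)}-\gamma_{\rm E}|\nu_j|^2\Big)+o(1).
\end{equation}
In particular, for symmetric logarithmic singularities of types $(2\gamma_j,\kappa_j)$ there is $E>0$ with
\begin{equation}\label{eq:toeplitzlog}
\msf D_n=(E+o(1))\,\ee^{n\widehat L_0}\prod_{j=1}^Nn^{\gamma_j^2}(\log n)^{-\gamma_j\kappa_j}.
\end{equation}
\end{theorem}

For a smooth function times pure powers and jumps, \eqref{eq:toeplitz} is the theorem of Widom \cite{Widom} and Basor \cite{Basor}. Complex exponents, which we do not consider, are treated in \cite{Ehrhardt,DIK}. In those works the remaining factor is continuous and nonzero, whereas here it may vanish or blow up at the singular points.

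We close with a word on the method. Model problems that carry an $n$-dependent deformation appear in \cite{GS} at a soft edge and in \cite{CACSS} in the bulk. The deformations there are analytic, and the model problem is compared with a known limiting one. Ours are neither analytic nor bounded, they need not converge, and the flattened weight is itself nontrivial on every scale between $1/n$ and $1$. We therefore put the rescaled Szeg\H o function into the model problem as well. We open lenses by the $\db$-method of McLaughlin and Miller \cite{MM}, and we replace explicit solutions by compactness and a vanishing lemma of the kind introduced by Zhou \cite{Zhou}. The constants are found afterwards, by applying the general theorem to an exactly solvable weight.

\subsection{Structure of the paper}

Section~\ref{sec:model} introduces and solves the model problem, defines $\msf Q$, and studies its dependence on the shape of the singularity. Section~\ref{sec:rhp} analyzes the RHP for $\Phi_n$ and proves \eqref{eq:circle}. In Section~\ref{sec:cons} we compute the constants and complete the proofs of the four theorems. Two elementary estimates are collected in Appendix~\ref{app}.

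\subsection{About the notation}

Bold letters denote $2\times2$ matrices or row vectors, and $\bm E_{ij}$ are the matrix units. We write $\jb\zeta=1+|\zeta|$ and $\db=\frac12(\partial_x+\ii\partial_y)$ for $\zeta=x+\ii y$. Subscripts $\pm$ on functions of a complex variable denote boundary values on $\R$ from above and below. The letter $C$ stands for constants that may change from line to line.

We use Banach spaces $\mcal Y_p$ of $C^8$ functions on $\R$, and $\mcal B_p$ of measurable functions on $\C$, with norms
\[
\|\beta\|_{\mcal Y_p}=\max_{0\le k\le8}\sup_x\jb x^{k-p}|\beta^{(k)}(x)|,\qquad\|F\|_{\mcal B_p}=\operatorname*{ess\,sup}_\zeta\jb\zeta^p|F(\zeta)|.
\]
Multiplication is continuous from $\mcal Y_p\times\mcal Y_q$ to $\mcal Y_{p+q}$. With $\dd A$ the area measure, we set
\[
\mcal Hh(x)=\frac1\pi\pv\int_\R h(t)\Big(\frac1{x-t}+\frac{1_{|t|>1}}t\Big)\dd t,\qquad\mcal TF(\zeta)=\frac1\pi\int_\C\frac{F(\zeta')}{\zeta-\zeta'}\,\dd A(\zeta').
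\]
Note that $\mcal H1=0$ and $\db\mcal TF=F$. On the unit ball of $\mcal B_4$, the functions $\mcal TF$ are uniformly H\"older continuous and uniformly $\Boh(\jb\zeta^{-1})$. Hence $\mcal T:\mcal B_4\to L^\infty(\C)$ is compact.

\section{The model problem}\label{sec:model}

In this section we attach an RHP on the real line to each possible shape of a singularity. We show that it is always solvable and that its solution depends smoothly on the shape.

\subsection{Introduction of the model problem}

\begin{definition}
A \emph{profile} is a real function $\ell\in C^\infty(\R\setminus\{0\})$ that satisfies \eqref{eq:bounds} and $\ell(1)+\ell(-1)=0$. A \emph{class} $\mcal A$ is the set of all profiles with given constants $\varepsilon,C_0,C_1,\dots$.
\end{definition}

Under Assumption~\ref{as:f}, all $\ell_{j,r}$ lie in one class. Classes are convex and invariant under $S_r$, and any two are contained in a third. For $\ell\in\mcal A$,
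\begin{equation}\label{eq:ellsize}
|\ell(x)|\le C\big(1+\big|\log|x|\big|\big)\quad(x\ne0),\qquad\ee^{\ell(x)}\le C|x|^{\varepsilon-1}\quad(0<|x|\le1).
\end{equation}
For $0<\eta<1$, let $X_\eta$ be the Banach space of real functions in $C^9(\R\setminus\{0\})$ with norm
\[
\|h\|_\eta=\max_{0\le k\le9}\sup_{x\ne0}\ee^{-\eta|\log|x||}\,|x^kh^{(k)}(x)|.
\]
By \eqref{eq:bounds}, \eqref{eq:ellsize} and the Arzel\`a--Ascoli theorem, $\mcal A$ is compact in $X_\eta$. In particular, pointwise convergence within a class implies convergence in $X_\eta$.

We split $\ee^\ell=\sigma\,\ee^{\ell^\circ}$ into a deformation and a smooth factor, and we introduce the phase of the latter:
\begin{equation}\label{eq:data}
\sigma=\ee^{\chi\ell},\qquad\ell^\circ=(1-\chi)\ell,\qquad\beta=\ee^{\ii\mcal H\ell^\circ}.
\end{equation}
The function $\sigma-1$ is supported in $[-1,1]$ and belongs to $L^p$ for some $p>1$. Lemma~\ref{lem:hilbert} and the chain rule give
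\begin{equation}\label{eq:betabound}
\|\mcal Hh^\circ\|_{\mcal Y_\eta}\le C\|h\|_\eta\quad(h\in X_\eta),\qquad\|\beta\|_{\mcal Y_{8\eta}}\le C\quad(\ell\in\mcal A).
\end{equation}
Thus $|\beta|=1$, and the first eight derivatives of $\beta$ are bounded.

For $\zeta=x+\ii y$ define
\begin{equation}\label{eq:Bc}
B(\zeta)=\ee^{\ii\zeta}\sum_{k=0}^7\beta^{(k)}(x)\frac{(\ii y)^k}{k!},\qquad B^*(\zeta)=\overline{B(\bar\zeta)},\qquad c(\zeta)=\frac{\chi(|\zeta|/4)}{2\pi\ii}\int_{-1}^1\frac{\sigma(t)-1}{t-\zeta}\,\dd t,
\end{equation}
and
\begin{equation}\label{eq:G}
\bm G=\begin{cases}(\bm I-cB^*\bm E_{21})(\bm I-B\bm E_{12}),&y>0,\\(\bm I+cB\bm E_{12})(\bm I-B^*\bm E_{21}),&y<0.\end{cases}
\end{equation}
The matrices $\bm G^{\pm1}$ are bounded for $|\zeta|\ge4$. On $\R$ we have $BB^*=1$, and $c$ has $L^p$ boundary values with $c_+-c_-=\sigma-1$. Multiplying out, we find
\begin{equation}\label{eq:J}
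\bm J\bm G_+=\bm G_-,\qquad\text{where}\qquad\bm J=\begin{pmatrix}\sigma&B\\-B^*&0\end{pmatrix}.
\end{equation}

\begin{rhp}\label{rhp:model}
Given a profile $\ell$, find a $2\times2$ matrix function $\bm\Psi$ such that:
\begin{enumerate}
\item[(i)] $\bm\Psi$ is analytic in $\C\setminus\R$;
\item[(ii)] $\bm\Psi_+=\bm\Psi_-\bm J$ on $\R$, in the sense that $\bm M=\bm\Psi\bm G$ extends continuously to $\C$;
\item[(iii)] $\bm M(\zeta)\to\bm I$ as $\zeta\to\infty$.
\end{enumerate}
\end{rhp}

\subsection{The model problem: solvability}

Condition (i) says that $\db\bm M=\bm M\bm W$ off $\R$, where $\bm W=\bm G^{-1}\db\bm G$. Explicitly,
\begin{equation}\label{eq:W}
\bm W=\begin{cases}-\db(cB^*)\,(\bm I+B\bm E_{12})\bm E_{21}(\bm I-B\bm E_{12})-(\db B)\,\bm E_{12},&y>0,\\ \phantom{-}\db(cB)\,(\bm I+B^*\bm E_{21})\bm E_{12}(\bm I-B^*\bm E_{21})-(\db B^*)\,\bm E_{21},&y<0.\end{cases}
\end{equation}

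\begin{lemma}\label{lem:W}
Formulas \eqref{eq:Bc} and \eqref{eq:W} define a continuous real polynomial map $(\sigma,\beta)\mapsto\bm W$ from $L^1(-1,1)\times\mcal Y_3$ to $\mcal B_5$. If $\beta\in\mcal Y_p$ with $p\le3$, then $|\bm W(\zeta)|\le C\|\beta\|_{\mcal Y_p}\jb\zeta^{p-8}$ for $|\zeta|\ge4$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:Bc} telescopes under $\db$, and
\begin{equation}\label{eq:dbB}
\db B=\ee^{\ii\zeta}\beta^{(8)}(x)\frac{(\ii y)^7}{2\cdot7!}.
\end{equation}
Since $c=0$ for $|\zeta|\ge4$, this gives the stated decay. Now let $|\zeta|\le4$ and $y\neq0$. There $|B|$ and $|B^*|$ are at most $C\|\beta\|_{\mcal Y_3}$. The function $\db c$ vanishes for $|\zeta|<2$ and is bounded by $C\|\sigma-1\|_{L^1}$. Finally $|c|\le\|\sigma-1\|_{L^1}/|y|$, and this singularity is cancelled by the factor $y^7$ in $\db B$ and $\db B^*$. So every term of \eqref{eq:W} is a bounded multilinear expression in $\sigma-1$, $\beta$ and $\bar\beta$.
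\end{proof}

We write $\bm W[\ell]$ when $(\sigma,\beta)$ comes from a profile. By Liouville's theorem, RHP~\ref{rhp:model} is equivalent to $\bm M=\bm I+\mcal T(\bm M\bm W)$, and hence to the equation
\begin{equation}\label{eq:inteq}
\bm R-(\mcal T\bm R)\bm W=\bm W
\end{equation}
for $\bm R=\bm M\bm W$. For any $\bm W\in\mcal B_5$, the operator $\mcal K_{\bm W}\bm r=(\mcal T\bm r)\bm W$ is compact on row vectors $\bm r\in\mcal B_4$. Let $\mcal U\subset\mcal B_5$ be the open set where $1-\mcal K_{\bm W}$ is invertible.

\begin{prop}\label{prop:vanish}
For every profile $\ell$ we have $\bm W[\ell]\in\mcal U$. In particular, RHP~\ref{rhp:model} has a unique solution.
\end{prop}

\begin{proof}
By the Fredholm alternative, it suffices to show that $\bm r=\mcal K_{\bm W}\bm r$ forces $\bm r=0$. The vector $\bm v=\mcal T\bm r$ is continuous, is $\Boh(1/\zeta)$, and satisfies $\db\bm v=\bm v\bm W$. Therefore $\bm u=\bm v\bm G^{-1}$ is analytic off $\R$, is $\Boh(1/\zeta)$ at infinity, and satisfies $\bm u_+=\bm u_-\bm J$ almost everywhere. Its entries are
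\begin{equation}\label{eq:uv}
\begin{aligned}
u_2&=v_2+Bv_1,&u_1&=v_1+cB^*u_2&&(y>0),\\
u_1&=v_1+B^*v_2,&u_2&=v_2-cBu_1&&(y<0).
\end{aligned}
\end{equation}
The function
\[
F(\zeta)=u_1(\zeta)\overline{u_1(\bar\zeta)}+u_2(\zeta)\overline{u_2(\bar\zeta)}
\]
is analytic for $y>0$ and is $\Boh(\zeta^{-2})$. By \eqref{eq:uv}, in each product one factor is continuous up to $\R$ and the other has $L^p_{\rm loc}$ boundary values. Cauchy's theorem therefore gives $\int_\R F_+\,\dd x=0$. Since the Hermitian part of $\bm J$ is $\sigma\bm E_{11}$, we have $\re F_+=\sigma|u_{1,-}|^2$. Hence $u_{1,-}=0$, and also $u_{2,+}=Bu_{1,-}=0$. It follows that $u_1=0$ for $y<0$ and $u_2=0$ for $y>0$. By \eqref{eq:uv} the two remaining entries are continuous up to $\R$, and their jump relation reads $Bu_{1,+}=-u_{2,-}$.

Consider the Szeg\H o function
\[
D(\zeta)=\exp\Big(\frac1{2\pi\ii}\int_\R\ell^\circ(t)\Big(\frac1{t-\zeta}-\frac{1_{|t|>1}}t\Big)\dd t\Big),\qquad y>0.
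\]
It is continuous up to $\R$, where $D/\overline D=\beta$. It grows at most polynomially, because $2\log|D|$ is the Poisson integral of $\ell^\circ(t)\le C+C\log|t+\ii|$. The function equal to $\ee^{\ii\zeta/2}D(\zeta)u_1(\zeta)$ for $y>0$ and to $-\ee^{-\ii\zeta/2}\overline{D(\bar\zeta)}u_2(\zeta)$ for $y<0$ is thus entire and of polynomial growth. It decays along the imaginary axis, so it is zero. Hence $\bm u=0$ and $\bm r=0$.
\end{proof}

For $\bm W\in\mcal U$, let $\bm R(\bm W)$ be the solution of \eqref{eq:inteq}, and put
\[
\bm M=\bm I+\mcal T\bm R(\bm W),\qquad\bm A(\bm W)=\frac1\pi\int_\C\bm R(\bm W)\,\dd A.
\]
These depend analytically on $\bm W\in\mcal U$. If $\bm W$ is conjugated by a constant matrix, they are conjugated by the same matrix. For $\bm W=\bm W[\ell]$ we define
\begin{equation}\label{eq:QP}
\msf Q[\ell]=-\ii\,\bm A(\bm W)_{12},\qquad\msf P[\ell]=\big|\bm M_{11}(0)+\overline{\beta(0)}\,\bm M_{12}(0)\big|^2.
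\end{equation}
Replacing $\ell(x)$ by $\ell(-x)$ replaces $\bm G(\zeta)$ and $\bm M(\zeta)$ by $\overline{\bm G(-\bar\zeta)}$ and $\overline{\bm M(-\bar\zeta)}$, and $\bm A$ by $-\overline{\bm A}$. Therefore
\begin{equation}\label{eq:reflect}
\msf Q[\ell(-\,\cdot)]=\overline{\msf Q[\ell]}.
\end{equation}

\subsection{The model problem: dependence on the profile}

A small perturbation in $X_\eta$ can destroy the integrability of $\ee^\ell$, so we formulate smoothness within a class.

\begin{definition}\label{def:tame}
A bounded map $F$ from a class $\mcal A$ to a Banach space is \emph{tame} if the following holds for every $M\ge1$ and all sufficiently small $\eta>0$. There are a constant $C$ and, for each $\ell\in\mcal A$, real $k$-linear maps $F_k(\ell)$ on $X_\eta$ of norm at most $C$, such that
\[
\Big\|F(\ell+h)-F(\ell)-\sum_{k=1}^{M-1}F_k(\ell)[h,\dots,h]\Big\|\le C\|h\|_\eta^M\qquad\text{whenever }\ell+h\in\mcal A.
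\]
\end{definition}

The case $M=1$ says that $F$ is Lipschitz, so $F(\mcal A)$ is compact.

\begin{prop}\label{prop:tame}
On every class, the maps that send $\ell$ to $\sigma\in L^1(-1,1)$, $\beta\in\mcal Y_1$, $\bm W[\ell]\in\mcal B_5$, $\msf Q[\ell]$ and $\msf P[\ell]$ are tame.
\end{prop}

\begin{proof}
For $\sigma$ we expand $\ee^{\chi\ell}\ee^{\chi h}$ in powers of $h$. By \eqref{eq:ellsize}, applied to both $\ell$ and $\ell+h$, the remainder of order $M$ is at most $C\|h\|_\eta^M|x|^{\varepsilon-1-M\eta}$. This is integrable if $M\eta<\varepsilon$. The terms of lower order are bounded in the same way.

For $\beta$, the terms of the expansion are $\beta[\ell]\,(\ii\mcal Hh^\circ)^k/k!$, and the remainder is
\[
(\ii\mcal Hh^\circ)^M\int_0^1\frac{(1-t)^{M-1}}{(M-1)!}\,\beta[\ell+th]\,\dd t.
\]
By \eqref{eq:betabound} and the convexity of $\mcal A$, its norm in $\mcal Y_{(M+8)\eta}$ is at most $C\|h\|_\eta^M$. It suffices to take $(M+8)\eta\le1$.

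If $F$ is tame and $\Xi$ is real analytic near $F(\mcal A)$, then $\Xi\circ F$ is tame, because the Taylor expansions of $\Xi$ are uniform on that compact set. By Lemma~\ref{lem:W} and Proposition~\ref{prop:vanish}, this covers the remaining maps.
\end{proof}

\subsection{The model problem: asymptotics}

We now follow $\msf Q$ along the rescalings of a fixed singularity.

\begin{prop}\label{prop:q}
Let $L$ satisfy \eqref{eq:bounds}, and put $q(s)=\msf Q[S_{\ee^s}L]$.
\begin{enumerate}
\item[(a)] If $F$ is tame, then $F(S_nL)$ is slow. The function $q$ has a bounded derivative, and $q(s+t)=q(s)+tq'(s)+\Boh(t^2)$ uniformly in $s$ and $|t|\le1$.
\item[(b)] Suppose that $\ee^L$ has a logarithmic singularity of type $(2\gamma,\kappa)$ at $0$, and let $\nu=\gamma+\frac\ii{2\pi}(g_0^+-g_0^-)$. Then
\[
q(s)\sim\sum_{k\ge0}q_ks^{-k},\quad s\to+\infty,\qquad q_0=\msf Q[\ell_\nu].
\]
The expansion can be differentiated term by term, and the $q_k$ depend only on $\gamma$, $\kappa$ and the $g_i^\pm$.
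\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:bounds}, the curve $s\mapsto S_{\ee^s}L$ has bounded first and second derivatives in $X_\eta$. Part (a) follows from Definition~\ref{def:tame} with $M=1$ and $M=2$.

For (b), Lemma~\ref{lem:diff} shows that the expansions of $g^\pm$ can be differentiated any number of times. Write $x=\pm\ee^v$. For $|v|\le s/2$ and $s$ large,
\[
S_{\ee^s}L(x)=2\gamma v+\kappa\log\Big(1-\frac vs\Big)+g^\pm(s-v)-\frac{g^+(s)+g^-(s)}2.
\]
Expanding in $1/s$, we obtain
\begin{equation}\label{eq:profexp}
S_{\ee^s}L=\ell_\nu+\sum_{k=1}^{M-1}\frac{p_k}{s^k}+\Boh(s^{-M}),\qquad p_1=-\kappa v\pm\frac{g_1^+-g_1^-}2,
\end{equation}
where each $p_k$ is a polynomial in $v$ on each half-line, determined by $\kappa$ and the $g_i^\pm$. For $|v|\le s/2$, the error and its $v$-derivatives are $\Boh(s^{-M}\jb v^M)$. For $|v|>s/2$, every term grows at most polynomially in $v$, and the weight $\ee^{-\eta|v|}$ makes it exponentially small in $s$. So \eqref{eq:profexp} holds in every $X_\eta$.

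Inserting \eqref{eq:profexp} into the Taylor formula for $\msf Q$ at $\ell_\nu$ gives the expansion of $q$. Two functions $L$ with the same data have profiles that differ by $\Boh(s^{-M})$ for every $M$, so they give the same $q_k$. Differentiation is justified by (a) and Lemma~\ref{lem:diff}.
\end{proof}

\section{Asymptotic analysis of the RHP for OPs}\label{sec:rhp}

In this section $f$ satisfies Assumption~\ref{as:f} and $n$ is large. Functions supported near $\theta_j$ are extended periodically. We write
\[
\log f=L_{\rm sm}+\sum_jL_j(\cdot-\theta_j),
\]
so that $L_{\rm sm}$ is smooth and vanishes near each $\theta_j$. The constants in all estimates below, and the threshold for $n$, depend only on the $\theta_j$, on $\delta$, on the constants in \eqref{eq:bounds} and on $L_{\rm sm}$. This uniformity will be used in Section~\ref{sec:toeplitz}.

\subsection{The deformation and the Szeg\H o function}

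We factor the weight as
\begin{equation}\label{eq:split}
f=\sigma_nf_n^\circ,\qquad\log\sigma_n(\theta)=\sum_j(\chi\ell_{j,n})\big(n(\theta-\theta_j)\big).
\end{equation}
The weight $f_n^\circ$ is smooth and positive. Indeed, with $\Lambda_j(n)=\frac12(L_j(1/n)+L_j(-1/n))$,
\begin{equation}\label{eq:fcirc}
\log f_n^\circ=L_{\rm sm}+\sum_jL_{j,n}^\circ(\cdot-\theta_j),\qquad L_{j,n}^\circ(t)=\Lambda_j(n)+\ell_{j,n}^\circ(nt).
\end{equation}
Let $D$ be the outer function in the unit disk with $|D|^2=f_n^\circ$ on the circle and $D(0)>0$, and let $D^*(z)=\overline{D(1/\bar z)}$. Since $\|\log\sigma_n\|_{L^1}=\Boh(1/n)$,
\begin{equation}\label{eq:D0}
D(0)^2=\ee^{\widehat L_0}\big(1+\Boh(1/n)\big).
\end{equation}
On the circle $D/D^*=\ee^{\ii\varphi_n}$, where
\[
\varphi_n(\theta)=\frac1{2\pi}\pv\int_{-\pi}^\pi\log f_n^\circ(t)\cot\frac{\theta-t}2\,\dd t.
\]

\begin{lemma}\label{lem:phase}
There are real constants $d_j$ and slow real sequences $e_j(n)$ such that, for $|x|\le\delta n$,
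\[
\varphi_n\Big(\theta_j+\frac xn\Big)=\phi_j(n)+\mcal H\ell_{j,n}^\circ(x)+\frac{d_jx+e_j(n)}n+\Boh(n^{-2}),
\]
with the error measured in the norm of $\mcal Y_2$ restricted to $|x|\le\delta n$. At distance at least $\delta/2$ from all $\theta_j$, each derivative of $\varphi_n$ is bounded uniformly in $n$.
\end{lemma}

\begin{proof}
The last claim holds because $\log f_n^\circ$ is bounded in $L^1$ and has bounded derivatives at distance at least $\delta/4$ from the $\theta_j$.

The kernels $K_{jk}(u)=\frac1{2\pi}\cot\frac{\theta_j-\theta_k+u}2-\frac{1_{j=k}}{\pi u}$ are smooth for $|u|\le3\delta$. For $|t|\le\delta$,
\begin{equation}\label{eq:phisplit}
\varphi_n(\theta_j+t)=\frac1\pi\pv\int\frac{L_{j,n}^\circ(u)}{t-u}\,\dd u+R_j(t)-\frac1n\sum_k\int(\chi\ell_{k,n})(y)\,K_{jk}\Big(t-\frac yn\Big)\dd y.
\end{equation}
Here $R_j(t)$ is the sum of $\sum_k\int L_k(u)K_{jk}(t-u)\,\dd u$ and the conjugate function of $L_{\rm sm}$ at $\theta_j+t$. It is smooth and independent of $n$. Since $\mcal H1=0$, the first term of \eqref{eq:phisplit} at $t=x/n$ equals
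\[
\mcal H\ell_{j,n}^\circ(x)-\frac1\pi\int_{|u|>1/n}\frac{L_j(u)}u\,\dd u.
\]
On the other hand, \eqref{eq:phase} gives
\[
\phi_j(n)=R_j(0)-\frac1\pi\int_{|u|>1/n}\frac{L_j(u)}u\,\dd u-\int_{|u|<1/n}L_j(u)K_{jj}(-u)\,\dd u.
\]
The last integral is $\Boh(n^{-2})$, because $K_{jj}$ is odd and the odd part of $L_j$ is bounded. Taylor's formula for $R_j$ and $K_{jk}$ now yields the expansion, with
\[
d_j=R_j'(0),\qquad e_j(n)=-\sum_kK_{jk}(0)\int\chi\ell_{k,n}\,\dd y.
\]
The error is $\Boh(n^{-2}\jb x^2)$, its first derivative is $\Boh(n^{-2}\jb x)$, and its $k$-th derivative is $\Boh(n^{-k})=\Boh(n^{-2}\jb x^{2-k})$ for $k\ge2$. The sequence $e_j(n)$ is slow by Proposition~\ref{prop:q}(a).
\end{proof}

\subsection{The RHP for orthogonal polynomials}

We need only the first row of the RHP of Fokas, Its and Kitaev \cite{FIK}, in its version for the circle \cite{BDJ}. Its entries are $\Phi_n$ and
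\[
Y(z)=\frac1{2\pi\ii}\oint_{|z'|=1}\frac{\Phi_n(z')\,z'^{-n}f(\arg z')}{z'-z}\,\dd z'.
\]
Since $f\in L^p$ for some $p>1$, the function $Y$ has $L^p$ boundary values. The inner one minus the outer one equals $\Phi_nz^{-n}f$. Orthogonality gives $Y(z)=\Boh(z^{-n-1})$ at infinity.

\subsection{First transformation: introduction of the Szeg\H o function}

Put $z=\ee^{\ii\theta}$, with $\theta$ now complex, and define
\[
\bm u(\theta)=\frac1{D(0)}\times\begin{cases}\big(Y/D,\ \Phi_nD\big),&\im\theta>0,\\ \big(z^{-n}\Phi_nD^*,\ -z^nY/D^*\big),&\im\theta<0.\end{cases}
\]
This vector is $2\pi$-periodic and analytic off $\R$. Using $f=\sigma_nDD^*$, we find
\begin{equation}\label{eq:ujump}
\bm u_+=\bm u_-\begin{pmatrix}\sigma_n&\ee^{\ii n\theta+\ii\varphi_n}\\-\ee^{-\ii n\theta-\ii\varphi_n}&0\end{pmatrix}.
\end{equation}
Moreover, $\bm u\to\bm e=(1,0)$ as $\im\theta\to-\infty$, and $u_2\to\Phi_n(0)$ as $\im\theta\to+\infty$.

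\subsection{Second transformation: opening of lenses}

The jump \eqref{eq:ujump} has the form \eqref{eq:J}. Define $\bm G_n$ and $\bm W_n$ by \eqref{eq:G} and \eqref{eq:W} in the variable $\theta$, with $B$ and $c$ replaced by
\[
B_n(\theta)=\ee^{\ii n\theta}\sum_{k=0}^7(\ee^{\ii\varphi_n})^{(k)}(\re\theta)\frac{(\ii\im\theta)^k}{k!},\qquad c_n(\theta)=\sum_jc[\ell_{j,n}]\big(n(\theta-\theta_j)\big).
\]
As in Lemma~\ref{lem:W}, for fixed $n$ the matrix $\bm W_n$ is bounded, and it decays exponentially as $|\im\theta|\to\infty$. Set $\bm v=\bm u\bm G_n$.

\begin{lemma}\label{lem:v}
The vector $\bm v$ is bounded and continuous on $\C$, and $v_2\to\Phi_n(0)$ as $\im\theta\to+\infty$. With the integral taken over a period strip,
\begin{equation}\label{eq:vint}
\bm v(\theta)=\bm e+\int\msf k(\theta-\theta')\,\bm v(\theta')\bm W_n(\theta')\,\dd A(\theta'),\qquad\msf k(\theta)=\frac1{2\pi}\Big(\cot\frac\theta2-\ii\Big).
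\end{equation}
\end{lemma}

\begin{proof}
In $\bm u\bm G_n$, the function $c_n$ multiplies only the entry of $\bm u$ that contains $\Phi_n$, and this entry is continuous up to $\R$. Hence $\bm v$ has $L^p$ boundary values from both sides, and they agree by \eqref{eq:J} and \eqref{eq:ujump}. So $\db\bm v=\bm v\bm W_n$ holds on all of $\C$ in the sense of distributions. Elliptic regularity gives $\bm v\in W^{1,p}_{\rm loc}\subset L^{p'}_{\rm loc}$ for some $p'>2$. A second application gives $\bm v\in W^{1,p'}_{\rm loc}$, so $\bm v$ is continuous.

As $\im\theta\to\pm\infty$ we have $\bm G_n\to\bm I$, so $\bm v$ has the same limits as $\bm u$. The kernel $\msf k$ has residue $1/\pi$ at $0$. It tends to $0$ as $\im\theta\to-\infty$ and to $-\ii/\pi$ as $\im\theta\to+\infty$. The difference of the two sides of \eqref{eq:vint} is therefore a bounded entire function that vanishes at $-\ii\infty$.
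\end{proof}

Outside the disks $|\theta-\theta_j|<\delta$ we have $c_n=0$, and
\begin{equation}\label{eq:outside}
|\bm W_n(\theta)|\le Cn^{-7}\ee^{-n|\im\theta|/2}.
\end{equation}
To see this, use the analogue of \eqref{eq:dbB} and Lemma~\ref{lem:phase}. If $\re\theta$ is at distance at least $\delta/2$ from all $\theta_j$, then $(\ee^{\ii\varphi_n})^{(8)}$ is bounded. Otherwise it is $\Boh(n^8)$, and $|\im\theta|\ge\delta/2$.

\subsection{Local analysis near the singular points through the model problem}

Define
\[
\bm W_{j,n}(\zeta)=\frac1n\bm W_n\Big(\theta_j+\frac\zeta n\Big)1_{|\zeta|<\delta n},\qquad\bm U_j=\begin{pmatrix}\ee^{\ii n\theta_j+\ii\phi_j(n)}&0\\0&1\end{pmatrix}.
\]

\begin{prop}\label{prop:local}
For large $n$ we have $\bm W_{j,n}\in\mcal U$, and both $\|\bm W_{j,n}\|_{\mcal B_5}$ and $\|(1-\mcal K_{\bm W_{j,n}})^{-1}\|$ are bounded. There are slow sequences $\widehat{\bm W}_j(n)\in\mcal B_5$ and $\widehat{\bm A}_j(n)\in\C^{2\times2}$ such that
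\begin{align}
\bm U_j^{-1}\bm W_{j,n}\bm U_j&=\bm W[\ell_{j,n}]+n^{-1}\widehat{\bm W}_j(n)+\Boh(n^{-2})\quad\text{in }\mcal B_5,\label{eq:Wexp}\\
\bm U_j^{-1}\bm A(\bm W_{j,n})\bm U_j&=\bm A(\bm W[\ell_{j,n}])+n^{-1}\widehat{\bm A}_j(n)+\Boh(n^{-2}).\label{eq:Aexp}
\end{align}
\end{prop}

\begin{proof}
Let $(\sigma,\beta)$ be the data of $\ell_{j,n}$. For $|\zeta|<\delta n$, the left side of \eqref{eq:Wexp} is given exactly by \eqref{eq:Bc} and \eqref{eq:W}, with the same $\sigma$ and with $\beta$ replaced by $\exp(\ii\varphi_n(\theta_j+x/n)-\ii\phi_j(n))$. By Lemma~\ref{lem:phase}, this function equals
\[
\beta+n^{-1}\widehat\beta+\Boh(n^{-2}),\qquad\widehat\beta(x)=\ii\big(d_jx+e_j(n)\big)\beta(x),
\]
in the norm of $\mcal Y_3$ restricted to $|x|\le\delta n$. By Propositions~\ref{prop:tame} and~\ref{prop:q}(a), the sequence $(\sigma,\beta,\widehat\beta)$ is slow in $L^1\times\mcal Y_1\times\mcal Y_2$.

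Let $\widehat{\bm W}_j(n)$ be the derivative of the polynomial map of Lemma~\ref{lem:W} at $(\sigma,\beta)$ in the direction $(0,\widehat\beta)$. It is slow. Since \eqref{eq:W} involves $\beta$ only through its derivatives at $\re\zeta$, we obtain \eqref{eq:Wexp} on $|\zeta|<\delta n$. For $|\zeta|\ge\delta n$ the left side vanishes, while Lemma~\ref{lem:W} gives $\bm W[\ell_{j,n}]=\Boh(\jb\zeta^{-7})$ and $\widehat{\bm W}_j(n)=\Boh(\jb\zeta^{-6})$. This proves \eqref{eq:Wexp}.

Thus $\bm U_j^{-1}\bm W_{j,n}\bm U_j$ lies within $\Boh(1/n)$ of the compact set $\{\bm W[\ell]:\ell\in\mcal A\}\subset\mcal U$, which gives the uniform invertibility. Taylor's formula for the analytic map $\bm A$ gives \eqref{eq:Aexp}, where $\widehat{\bm A}_j(n)$ is the derivative of $\bm A$ at $\bm W[\ell_{j,n}]$ in the direction $\widehat{\bm W}_j(n)$.
\end{proof}

\subsection{Final step: coupling the singular points}

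\begin{prop}\label{prop:final}
Formula \eqref{eq:circle} holds, with $\msf Q$ as in \eqref{eq:QP}, and the three sequences in it are slow. In addition,
\begin{equation}\label{eq:value}
|\Phi_n(\ee^{\ii\theta_j})|^2\,\ee^{\Lambda_j(n)-\widehat L_0}=\msf P[\ell_{j,n}]+\Boh(1/n).
\end{equation}
\end{prop}

\begin{proof}
Put
\[
\bm r_j(\zeta)=\bm v\Big(\theta_j+\frac\zeta n\Big)\bm W_{j,n}(\zeta),\qquad\bm m_j=\frac1\pi\int_\C\bm r_j\,\dd A,
\]
so that $\|\bm r_j\|_{\mcal B_5}+|\bm m_j|\le C\|\bm v\|_\infty$. For $|\zeta|,|\zeta'|<\delta n$,
\[
\frac1n\,\msf k\Big(\theta_j-\theta_k+\frac{\zeta-\zeta'}n\Big)=\frac{1_{j=k}}{\pi(\zeta-\zeta')}+\frac{\xi_{jk}}{\pi n}+\Boh\Big(\frac{|\zeta-\zeta'|}{n^2}\Big),
\]
where $\xi_{jj}=-\ii/2$ and $\xi_{jk}=\pi\msf k(\theta_j-\theta_k)$ for $j\ne k$. We insert this and \eqref{eq:outside} into \eqref{eq:vint}. For $|\zeta|<\delta n$ the result is
\begin{equation}\label{eq:vlocal}
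\bm v\Big(\theta_j+\frac\zeta n\Big)=\bm t_j+\mcal T\bm r_j(\zeta)+\Boh\Big(\frac{\jb\zeta\|\bm v\|_\infty}{n^2}\Big),\qquad\bm t_j=\bm e+\frac1n\sum_k\xi_{jk}\bm m_k.
\end{equation}
Multiplying on the right by $\bm W_{j,n}$ and inverting $1-\mcal K_{\bm W_{j,n}}$, we obtain
\begin{equation}\label{eq:rj}
\bm r_j=\bm t_j\bm R(\bm W_{j,n})+\Boh\big(n^{-2}\|\bm v\|_\infty\big)\quad\text{in }\mcal B_4.
\end{equation}
In particular $\|\bm r_j\|_{\mcal B_4}\le C(1+\|\bm v\|_\infty/n)$. On the other hand, \eqref{eq:vint} and \eqref{eq:outside} give
\[
\|\bm v\|_\infty\le1+C\sum_j\|\bm r_j\|_{\mcal B_4}+Cn^{-7}\|\bm v\|_\infty.
\]
Since $\|\bm v\|_\infty$ is finite by Lemma~\ref{lem:v}, it is bounded uniformly for large $n$.

Write $\bm A_j=\bm A(\bm W_{j,n})$. Integrating \eqref{eq:rj} gives $\bm m_j=\bm t_j\bm A_j+\Boh(n^{-2})$, and one iteration gives
\[
\bm m_j=\bm e\bm A_j+\frac1n\sum_k\xi_{jk}\,\bm e\bm A_k\bm A_j+\Boh(n^{-2}).
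\]
As $\im\theta\to+\infty$, the right side of \eqref{eq:vint} tends to $\bm e-\frac\ii n\sum_j\bm m_j+\Boh(n^{-7})$. Its second entry is therefore
\[
\Phi_n(0)=-\frac\ii n\sum_j(\bm A_j)_{12}-\frac\ii{n^2}\sum_{j,k}\xi_{jk}\big((\bm A_k)_{11}(\bm A_j)_{12}+(\bm A_k)_{12}(\bm A_j)_{22}\big)+\Boh(n^{-3}).
\]
Conjugation by $\bm U_j$ fixes the diagonal entries and multiplies the $(1,2)$ entry by $\ee^{\ii n\theta_j+\ii\phi_j(n)}$. So \eqref{eq:Aexp} turns this formula into \eqref{eq:circle}, with each $\mu_j$ a sum of products of slow sequences. The sequence $\msf Q[\ell_{j,n}]$ is slow by Proposition~\ref{prop:q}(a), and $\ee^{\ii\phi_j(n)}$ is slow by the second bound in \eqref{eq:bounds}.

Finally, \eqref{eq:vlocal}, \eqref{eq:rj} and \eqref{eq:Wexp} give $\bm v(\theta_j)=\bm e\bm U_j\bm M(0)\bm U_j^{-1}+\Boh(1/n)$, where $\bm M$ belongs to $\ell_{j,n}$. As in \eqref{eq:uv}, and by Lemma~\ref{lem:phase},
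\[
u_{1,-}(\theta_j)=v_1(\theta_j)+B_n^*(\theta_j)v_2(\theta_j)=\bm M_{11}(0)+\overline{\beta(0)}\,\bm M_{12}(0)+\Boh(1/n).
\]
The squared modulus of the left side is $|\Phi_n(\ee^{\ii\theta_j})|^2\ee^{\Lambda_j(n)}/D(0)^2$. Together with \eqref{eq:D0}, this proves \eqref{eq:value}.
\end{proof}

\section{Consequences of the asymptotic analysis}\label{sec:cons}

\subsection{The exactly solvable case: proof of Theorem~\ref{thm:circle}}

Let $\nu=\gamma+\ii\tau$ with $\gamma>-1/2$, and consider
\begin{equation}\label{eq:pure}
f_\nu(\theta)=\big(2\sin(\theta/2)\big)^{2\gamma}\ee^{-\tau(\theta-\pi)},\qquad0<\theta<2\pi.
\end{equation}
For this weight $\widehat L_0=0$ and $\widehat L_k=-\nu/k$ for $k\ge1$. The following formulas are classical, see \cite{BS,Ranga}:
\begin{equation}\label{eq:exact}
\Phi_n(0)=\frac{\Gamma(1+\nu)}{\Gamma(\bar\nu)}\,\frac{\Gamma(n+\bar\nu)}{\Gamma(n+1+\nu)},\qquad\msf D_n=\frac{|G(1+\nu)|^2}{G(1+2\gamma)}\,n^{|\nu|^2}(1+o(1)).
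\end{equation}
The weight $f_\nu$ satisfies Assumption~\ref{as:f} with the single point $\theta_1=0$, and $\ell_{1,n}\to\ell_\nu$. Since $\int_0^\pi t\cot(t/2)\,\dd t=2\pi\log2$,
\[
\phi_1(n)=-\frac\tau\pi\int_{1/n}^\pi(\pi-t)\cot\frac t2\,\dd t=-2\tau\log n+o(1).
\]
The second quotient of Gamma functions in \eqref{eq:exact} is $n^{-1-2\ii\tau}(1+o(1))$. Comparing with \eqref{eq:circle} and using the continuity of $\msf Q$, we get $\msf Q[\ell_\nu]=\Gamma(1+\nu)/\Gamma(\bar\nu)$. With Proposition~\ref{prop:final}, this proves Theorem~\ref{thm:circle}.

We can evaluate $\msf P$ in the same way. For any even weight the numbers $\Phi_k(0)$ are real, and the Szeg\H o recurrence gives
\begin{equation}\label{eq:atone}
\Phi_n(1)=\prod_{k=1}^n\big(1+\Phi_k(0)\big).
\end{equation}
For $f_\gamma$ we have $\Phi_k(0)=\gamma/(k+\gamma)$, so $n^{-\gamma}\Phi_n(1)\to\Gamma(\gamma+1)/\Gamma(2\gamma+1)$. By \eqref{eq:value} and the duplication formula,
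\begin{equation}\label{eq:Pgamma}
\msf P[\ell_\gamma]^{1/2}=\frac{\Gamma(\gamma+1)}{\Gamma(2\gamma+1)}=\frac{\sqrt\pi}{4^\gamma\,\Gamma(\gamma+\frac12)}.
\end{equation}

\subsection{The first coefficients of the expansion}

A direct computation of $q_2$ would require second-order perturbation theory for the model problem. Identity \eqref{eq:atone} lets us avoid it, since it expresses $q$ as the derivative of a quantity that is needed only to first order.

\begin{prop}\label{prop:coeff}
In Proposition~\ref{prop:q}(b), suppose that the singularity is symmetric. Then all $q_k$ are real, and
\[
q_0=\gamma,\qquad q_1=-\frac\kappa2,\qquad q_2=\frac{g_1-\kappa\big(\psi(\gamma+\frac12)+2\log2\big)}2.
\]
\end{prop}

\begin{proof}
The $q_k$ depend only on $\gamma,\kappa,g_i$. So we may compute them for an even weight $f$ with these data whose only singular point is $\theta_1=0$. They are real by \eqref{eq:reflect}. Let $s=\log n$. By \eqref{eq:circle} we have $\log(1+\Phi_k(0))=q(\log k)/k+\Boh(k^{-2})$, and \eqref{eq:atone} gives
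\begin{equation}\label{eq:first}
\log\Phi_n(1)=\text{const}+q_0s+q_1\log s-\frac{q_2}s+\Boh(s^{-2}).
\end{equation}
By \eqref{eq:profexp}, $\ell_{1,n}=\ell_{\gamma-\kappa/(2s)}+\Boh(s^{-2})$ in $X_\eta$, and for large $n$ both profiles lie in a fixed class. Since $\msf P$ is Lipschitz, \eqref{eq:Pgamma} yields
\[
\frac12\log\msf P[\ell_{1,n}]=\text{const}+\frac\kappa{2s}\big(\psi(\gamma+\tfrac12)+2\log2\big)+\Boh(s^{-2}).
\]
Also $\Lambda_1(n)=-2\gamma s+\kappa\log s+g_0+g_1/s+\Boh(s^{-2})$. Hence \eqref{eq:value} gives
\[
\log\Phi_n(1)=\text{const}+\gamma s-\frac\kappa2\log s-\frac{g_1-\kappa\big(\psi(\gamma+\frac12)+2\log2\big)}{2s}+\Boh(s^{-2}).
\]
It remains to compare this with \eqref{eq:first}.
\end{proof}

\subsection{Asymptotics for recurrence coefficients: proofs of Theorems~\ref{thm:edge} and~\ref{thm:bulk}}

Let $w$ satisfy Assumption~\ref{as:w}, let $f(\theta)=w(\cos\theta)|\sin\theta|$, and write $\rho_k=\Phi_k(0)\in\R$. In our normalization, the Geronimus relations \cite[Theorem~13.1.7]{Simon} are
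\begin{equation}\label{eq:geronimus}
4a_n^2=(1+\rho_{2n-2})(1-\rho_{2n-1}^2)(1-\rho_{2n}),\qquad2b_n=(1-\rho_{2n})\rho_{2n-1}-(1+\rho_{2n})\rho_{2n+1}.
\end{equation}
The singular points of $f$ are $0$, $\pi$ and $\pm\theta_j$. An angular distance $\ee^{-s}$ from one of them corresponds to a distance $\ee^{-u}$ on the interval, where $u=2s+\log2$ at the endpoints and $u=s-\log\sin\theta_j$ at $x_j$. These relations hold up to errors that are exponentially small together with all their derivatives. Hence $f$ has logarithmic singularities, and in particular it satisfies Assumption~\ref{as:f}. The data on the interval are transformed into data on the circle by
\begin{equation}\label{eq:dictionary}
\begin{aligned}
(\alpha,\kappa,g_1)&\mapsto\big(2\alpha+1,\ \kappa,\ \tfrac12(g_1+\kappa\log2)\big)&&\text{at }0\text{ and }\pi,\\
(\alpha,\kappa,g_1^\pm)&\mapsto\big(\alpha,\ \kappa,\ g_1^\mp-\kappa\log\sin\theta_j\big)&&\text{at }\theta_j.
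\end{aligned}
\end{equation}
At $\theta_j$ the two sides are exchanged, so $g_0^+-g_0^-$ changes sign. At $0$ and $\pi$ the profiles are even and the phases \eqref{eq:phase} vanish. Let $q_+$ and $q_-$ be the functions of Proposition~\ref{prop:q} for these two points. They are real by \eqref{eq:reflect}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Theorem~\ref{thm:circle},
\[
\rho_k=F_+(k)+(-1)^kF_-(k)+\Boh(k^{-3}),\qquad F_\pm(k)=\frac{q_\pm(\log k)}k+\frac{\mu_\pm(k)}{k^2}.
\]
From here on, $q_\pm$ and $q_\pm'$ are evaluated at $s=\log(2n)$. By Proposition~\ref{prop:q}(a) and the slowness of $\mu_\pm$, for $k=2n+\Boh(1)$ we have
\[
F_\pm(k)=\frac{q_\pm}{2n}+\Boh(n^{-2}),\qquad F_\pm(k+2)-F_\pm(k)=\frac{q_\pm'-q_\pm}{2n^2}+\Boh(n^{-3}).
\]
Set $V_\pm(n)=q_\pm^2-q_\pm+q_\pm'$. Then \eqref{eq:geronimus} gives, up to $\Boh(n^{-3})$,
\begin{align*}
4a_n^2&=1-(\rho_{2n}-\rho_{2n-2})-\rho_{2n}\rho_{2n-2}-\rho_{2n-1}^2=1-\frac{V_+(n)+V_-(n)}{2n^2},\\
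2b_n&=-(\rho_{2n+1}-\rho_{2n-1})-\rho_{2n}(\rho_{2n+1}+\rho_{2n-1})=\frac{V_-(n)-V_+(n)}{2n^2}.
\end{align*}
This is \eqref{eq:edge}, and the complete expansion follows from Proposition~\ref{prop:q}(b). By Proposition~\ref{prop:coeff} and \eqref{eq:dictionary},
\[
q_\pm=\alpha+\frac12-\frac\kappa{2s}+\frac{q_2}{s^2}+\Boh(s^{-3}),\qquad q_2=\frac{g_1-3\kappa\log2-2\kappa\psi(\alpha+1)}4.
\]
Therefore
\[
V_\pm(n)=\alpha^2-\frac14-\frac{\alpha\kappa}s+\frac1{s^2}\Big(\frac{\kappa^2}4+\frac\kappa2+2\alpha q_2\Big)+\Boh(s^{-3}).
\]
Substituting $s=\log n+\log2$ gives \eqref{eq:V}.
\end{proof}

\begin{remark}\label{rem:reg}
The derivation of \eqref{eq:edge} with $V_\pm=q_\pm^2-q_\pm+q_\pm'$ used only Assumption~\ref{as:f}. It therefore shows how much regularity the conjecture needs.

(a) Suppose that at an endpoint the function $g$ in \eqref{eq:logsing} only satisfies $g(u)=g_1/u+g_*(u)$, with $g_*^{(k)}(u)=o(u^{-2})$ for every $k\ge1$. Estimating in $X_\eta$ as for \eqref{eq:profexp}, we see that the profile differs by $o(s^{-2})$ from the one with $g_*=0$. Its first and second $s$-derivatives are $\Boh(s^{-2})$ and $o(s^{-2})$. By tameness with $M=1$, the function $q$ changes by $o(s^{-2})$. By tameness with $M=2$, we have $q'(s)=q(s+1)-q(s)+o(s^{-2})$. Hence \eqref{eq:V} holds with error $o(1/\log^2n)$, which is enough for \eqref{eq:magnus}.

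(b) At $x=1$, take $\kappa=1$, $\alpha\ne0$ and $g(u)=u^{-1/2}$, so that $w(x)$ is asymptotic to $(1-x)^\alpha\log\frac1{1-x}$. The profile is $\ell_{\gamma(s)}+\Boh(s^{-2})$ with $\gamma(s)=\alpha+\frac12-\frac1{2s}+\frac12(2s)^{-3/2}$, and its $s$-derivative is $\Boh(s^{-2})$. So $q=\gamma(s)+\Boh(s^{-2})$ and $q'=\Boh(s^{-2})$. Then $V_+$ contains the term $\alpha(2\log n)^{-3/2}$, and \eqref{eq:magnus} fails.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Since $\rho_k=\Boh(1/k)$, the relations \eqref{eq:geronimus} give
\[
a_n=\frac12+\frac{\rho_{2n-2}-\rho_{2n}}4+\Boh(n^{-2}),\qquad b_n=\frac{\rho_{2n-1}-\rho_{2n+1}}2+\Boh(n^{-2}).
\]
By slowness, the points $0$ and $\pi$ contribute $\Boh(n^{-2})$ to these differences. By \eqref{eq:reflect}, the leading terms of \eqref{eq:circle} for $\theta_j$ and $-\theta_j$ are complex conjugates. For $k=2n+\Boh(1)$ their sum is
\[
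\frac1n\re\Big(Q_j(n)\,\ee^{\ii k\theta_j+\ii\phi_j(2n)}\Big)+\Boh(n^{-2}),\qquad Q_j(n)=\msf Q[\ell_{j,2n}].
\]
Now \eqref{eq:bulk} follows from $\ee^{\ii(k-1)\theta}-\ee^{\ii(k+1)\theta}=-2\ii\,\ee^{\ii k\theta}\sin\theta$. The statements on $Q_j$ follow from Propositions~\ref{prop:q}(b) and~\ref{prop:coeff}, with the data \eqref{eq:dictionary} and $s=\log n+\log2$.

In the symmetric case, $\log f(\theta_j+t)-\log f(\theta_j-t)=\Boh(|\log t|^{-M})$ as $t\downarrow0$, for every $M$. So $\phi_j(2n)$ converges at the stated rate to the principal value of \eqref{eq:phase}. This limit equals \eqref{eq:phiinf}, because $f$ is even and
\[
\cot\frac{\theta_j-\theta}2+\cot\frac{\theta_j+\theta}2=\frac{2\sin\theta_j}{\cos\theta-\cos\theta_j}.\qedhere
\]
\end{proof}

\subsection{Asymptotics for determinants: proof of Theorem~\ref{thm:toeplitz}}\label{sec:toeplitz}

We compare $f$ with the smooth weight $f_n^\circ$ of \eqref{eq:split}. Put $\lambda_k=-\log(1-|\Phi_k(0)|^2)$. Let $\lambda_k^\circ$ and $\widehat L_k^\circ$ be the analogues of $\lambda_k$ and $\widehat L_k$ for $f_n^\circ$. Szeg\H o's theorem for $f$ and the strong Szeg\H o theorem for $f_n^\circ$ state that \cite[Chapters~2 and~6]{Simon}
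\[
\log\msf D_n-n\widehat L_0=\sum_{k\ge1}\min(k,n)\lambda_k,\qquad\sum_{k\ge1}k\lambda_k^\circ=\sum_{k\ge1}k|\widehat L_k^\circ|^2.
\]
Consequently
\begin{equation}\label{eq:four}
\log\msf D_n-n\widehat L_0-\sum_{k=1}^nk|\widehat L_k|^2=\sum_{k\ge1}\Big(\min(k,n)\lambda_k-1_{k\le n}\,k|\widehat L_k|^2-k\lambda_k^\circ+k|\widehat L_k^\circ|^2\Big).
\end{equation}
For fixed $k$, the $k$-th summand tends to $0$ as $n\to\infty$. Indeed $\log f_n^\circ\to\log f$ in $L^1$. Also $f_n^\circ\to f$ in $L^1$, since $f_n^\circ\le\max(f,\ee^{\Lambda_j(n)})$ within distance $1/n$ of $\theta_j$, and $\ee^{\Lambda_j(n)}=\Boh(n^{1-\varepsilon})$.

To treat large $k$, we first note that for $\ell\in\mcal A$ the functions $\ell^\circ$ lie in one larger class. Only the third bound in \eqref{eq:bounds} needs a comment, and only when $|\lambda t|<1<|t|$. In that case $\ell^\circ(\lambda t)$ is bounded and
\[
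-\ell^\circ(t)\le C+(1-\varepsilon)\log|t|\le C+(1-\varepsilon)\log(1/\lambda).
\]
By \eqref{eq:fcirc}, the weights $f_n^\circ$ therefore satisfy Assumption~\ref{as:f} with constants independent of $n$, and with the same $L_{\rm sm}$. So Theorem~\ref{thm:circle} applies to them uniformly in $n$. The profiles of $f$ and $f_n^\circ$ on the scale $1/k$ are $S_{k/n}\ell_{j,n}$ and $S_{k/n}\ell_{j,n}^\circ$.

The Fourier coefficients satisfy a linear version of \eqref{eq:circle}. Splitting $L_j$ as in \eqref{eq:fcirc} with $n=k$, and integrating the smooth part by parts twice, we get
\begin{equation}\label{eq:lin}
-\widehat L_{-k}=\frac1k\sum_j\ee^{\ii k\theta_j}\msf Q_0[\ell_{j,k}]+\Boh(k^{-2}),\qquad\msf Q_0[\ell]=\frac1{2\pi}\int_\R\big((\ell^\circ)''-\chi\ell\big)\ee^{\ii x}\,\dd x.
\end{equation}
The functional $\msf Q_0$ is linear and bounded on $X_\eta$. The same formula holds uniformly for $f_n^\circ$, with its own profiles.

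Hence, for $k$ beyond a threshold independent of $n$, each of the four terms in \eqref{eq:four} has the form
\[
\pm\frac{\omega_k}k\Big|\sum_j\ee^{\ii k\theta_j}E_j(k)\Big|^2+\Boh(k^{-2}),
\]
where $\omega_k\in[0,1]$ is nonincreasing in $k$, and the $E_j$ are slow, uniformly in $n$. The sequence $\omega_kE_i(k)\overline{E_j(k)}/k$ tends to $0$ and has total variation $\Boh(1/K)$ on $k>K$. Summation by parts shows that the cross terms, those with $i\ne j$, contribute $\Boh(1/K)$ to the sum over $k>K$. For fixed large $K$, the right side of \eqref{eq:four} is therefore
\begin{equation}\label{eq:riemann}
\sum_j\sum_{k>K}\frac1kF\Big(\frac kn,\ell_{j,n}\Big)+\Boh(1/K)+o(1),
\end{equation}
where
\[
F(r,\ell)=\min(1,r^{-1})\,|\msf Q[S_r\ell]|^2-1_{r\le1}|\msf Q_0[S_r\ell]|^2-|\msf Q[S_r\ell^\circ]|^2+|\msf Q_0[S_r\ell^\circ]|^2.
\]

The function $F$ is bounded, and it is jointly continuous for $r\ne1$. For $r\le1$, the difference $S_r\ell-S_r\ell^\circ=(\chi\ell)(\cdot/r)$ has norm $\Boh(r^\eta)$ in $X_\eta$. For $r\ge2$, the profile $S_r\ell^\circ=\ell^\circ(\cdot/r)$ has norm $\Boh(r^{-\eta})$. The functionals $\msf Q$ and $\msf Q_0$ are Lipschitz and vanish at $0$, so
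\[
|F(r,\ell)|\le C\min(r,1/r)^\eta.
\]
By dominated convergence, the $j$-th Riemann sum in \eqref{eq:riemann} tends to
\[
\msf F(\nu_j)=\int_0^\infty F(r,\ell_{\nu_j})\,\frac{\dd r}r.
\]
Letting $K\to\infty$, we conclude that the left side of \eqref{eq:four} tends to $\sum_j\msf F(\nu_j)$.

The function $\msf F$ does not depend on the weight, so we can read it off from $f_\nu$. For that weight $\sum_{k\le n}k|\widehat L_k|^2=|\nu|^2(\log n+\gamma_{\rm E})+o(1)$, and \eqref{eq:exact} gives
\[
\msf F(\nu)=\log\frac{|G(1+\nu)|^2}{G(1+2\re\nu)}-\gamma_{\rm E}|\nu|^2.
\]
This proves \eqref{eq:toeplitz}.

Finally, \eqref{eq:lin} applied to $f_\gamma$ shows that $\msf Q_0[\ell_\gamma]=\gamma$. For symmetric logarithmic singularities, \eqref{eq:profexp} then gives $|\msf Q_0[\ell_{j,k}]|^2=\gamma_j^2-\gamma_j\kappa_j/\log k+\Boh(1/\log^2k)$. The cross terms in $\sum k|\widehat L_k|^2$ again form convergent series, so
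\[
\sum_{k=1}^nk|\widehat L_k|^2=\sum_j\big(\gamma_j^2\log n-\gamma_j\kappa_j\log\log n\big)+\text{const}+o(1).
\]
This gives \eqref{eq:toeplitzlog} and completes the proof of Theorem~\ref{thm:toeplitz}.

\appendix

\section{Two elementary estimates}\label{app}

\begin{lemma}\label{lem:hilbert}
Let $0<\eta<1$, and let $h\in C^9(\R)$ satisfy $|h^{(k)}(x)|\le\jb x^{\eta-k}$ for $0\le k\le9$. Then $\|\mcal Hh\|_{\mcal Y_\eta}\le C_\eta$.
\end{lemma}

\begin{proof}
With a dyadic partition of unity, write $h(x)=\sum_{p\ge0}2^{p\eta}h_p(2^{-p}x)$, where the $h_p$ are supported in $[-1,1]$ and bounded in $C^9$. For $k\le8$, the $k$-th derivative of the Hilbert transform of $h_p$ is $\Boh(\jb x^{-k-1})$. On compactly supported functions, $\mcal H$ differs from the Hilbert transform by a constant. So for $1\le k\le8$,
\[
|(\mcal Hh)^{(k)}(x)|\le C\sum_{p\ge0}2^{p(\eta-k)}\jb{2^{-p}x}^{-k-1}\le C_\eta\jb x^{\eta-k}.
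\]
The value $\mcal Hh(0)=-\frac1\pi\pv\int_{-1}^1h(t)\,\dd t/t$ is bounded, and the case $k=0$ follows by integration.
\end{proof}

\begin{lemma}\label{lem:diff}
Suppose that $q(s)\sim\sum_{k\ge0}q_ks^{-k}$ as $s\to+\infty$, and that $q(s+t)=q(s)+tq'(s)+\Boh(t^2)$ uniformly for large $s$ and $0<t\le1$. Then $q'(s)\sim-\sum_{k\ge1}kq_ks^{-k-1}$.
\end{lemma}

\begin{proof}
Fix $M$ and let $R(s)=q(s)-\sum_{k<2M}q_ks^{-k}$. Then $R(s)=\Boh(s^{-2M})$, and
\[
R'(s)=\frac{R(s+t)-R(s)}t+\Boh(t).
\]
The choice $t=s^{-M}$ gives $R'(s)=\Boh(s^{-M})$.
\end{proof}

\end{document}
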